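\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{url}
\usepackage[colorlinks=true,citecolor=blue,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IAD}{I_h^{AD}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Generalized Tanisaki ideals via polynomial division]
{Identifying the generalized Tanisaki ideals via polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mbirika and Tymoczko attached two ideals of $\mathbb{Z}[x_1,\ldots,x_n]$ to each
Hessenberg function $h$ and proved that they coincide. The first, $I_h$, is
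generated by truncated elementary symmetric functions, and the second, $J_h$, by
truncated complete symmetric functions. We give a short proof of this theorem. We
encode $h$ as a word in the factors $z-x_j$ and $z^{-1}$. Then $I_h$ is the
obstruction to obtaining only polynomials when we multiply by these factors from
left to right, and $J_h$ is the obstruction when we divide by them from right to
left. If either obstruction vanishes, the second computation retraces the first.
The only tool is division with remainder by $z-a$. The same argument shows that
$n$ of the defining generators of $I_h$ suffice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The elementary symmetric functions are, up to sign, the coefficients of a product
of linear factors $z-x_k$, and the complete symmetric functions are the
coefficients of its reciprocal. When the product involves only some of the
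variables $x_1,\ldots,x_n$, these functions are called \emph{truncated}. They
appear in Tanisaki's presentation of the cohomology of Springer
varieties~\cite{Tan} and in presentations of the cohomology of Schubert
varieties~\cite{GR,DMR}.

We are concerned with two ideals that Mbirika and Tymoczko~\cite{MT} built from
truncated symmetric functions for each Hessenberg function $h$: the
\emph{generalized Tanisaki ideal} $I_h$ and the \emph{Hessenberg basis ideal}
$J_h$. Their motivation was the regular nilpotent Hessenberg variety of $h$, whose
Betti numbers are recorded by $\mathbb{Z}[x_1,\ldots,x_n]/J_h$~\cite{Mb}, although
its cohomology ring is in general different~\cite{AHHM}. Their main theorem is
that $I_h=J_h$~\cite[Theorem 6.9]{MT}.

In this paper we prove that theorem, over $\mathbb{Z}$ and for every $h$, by
applying one elementary lemma twice. More precisely, we recover the following
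results of~\cite{MT}.
\begin{enumerate}
\item The ideals $I_h$ and $J_h$ are equal, and both equal the ideal $\IAD$
spanned by the multiples of just $n$ of the generators of $I_h$ (see
Theorem~\ref{thm:main}).
\item These ideals are nested in the order opposite to that of the Hessenberg
functions, and they have an explicit Gr\"obner basis (see
Corollary~\ref{cor:consequences}).
\end{enumerate}

The original proof begins with the case $h=(n,\ldots,n)$, which it draws from an
identity of Mora and Sala~\cite{MS}. It extends that identity by a double
induction, proves separately that each family of ideals is nested and that
$I_h=\IAD$, and then obtains the two inclusions from two arguments on Hessenberg
diagrams. None of these steps is needed here.

The closest other work is by Develin, Martin, and Reiner, who rederived a
presentation of Gasharov and Reiner~\cite[Remark 3.3]{GR} for the cohomology of
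Ding's partition varieties. After the variables are reversed, the proof
of~\cite[Theorem 2.3]{DMR} identifies $J_h$ with a version of $I_h$ that has
additional, redundant generators. That proof uses Chern classes, a Gr\"obner basis,
and the Betti numbers of the variety. Their paper also contains two standard
algebraic devices. One is the generating function congruence between elementary
and complete symmetric functions in complementary sets of
variables~\cite[Proposition 2.2]{DMR}, for which they refer to
Fulton~\cite[p.~163]{Ful}. The other is a double induction on the recurrence for
complete symmetric functions~\cite[Section 3]{DMR}. One can combine these devices
into an algebraic proof, treating the two inclusions separately and comparing the
degrees of the generators in each.

Step~3 of our proof is a form of that congruence. Repeated division by linear
factors and residues of Laurent series are likewise classical; see Laksov's
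account of splitting algebras~\cite{Lak}. What we add, and have not found
elsewhere, is that both ideals can be read off a single word, one from each end.
This makes the two inclusions the same statement and removes all comparisons of
degrees.

Our proofs are self-contained and use no result from the works cited above.

\section{Combinatorial preliminaries}\label{sec:prelim}

This section recalls the ideals from~\cite{MT} and introduces the word that we use
to compare them. Throughout, $n$ is a positive integer and
$R=\mathbb{Z}[x_1,\ldots,x_n]$.

\subsection{Hessenberg functions and their ideals}
We write $e_d(a,\ldots,b)$ for the sum of the squarefree monomials of degree $d$
in $x_a,\ldots,x_b$, and $\tilde e_d(a,\ldots,b)$ for the sum of all monomials of
degree $d$ in these variables.

\begin{definition}[Hessenberg function, degree tuple]
A \emph{Hessenberg function} is a nondecreasing sequence of integers
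$h=(h_1,\ldots,h_n)$ with $i\le h_i\le n$ for all $i$. Its \emph{degree tuple}
consists of the positive integers
\[
\beta_j=j-\#\{k : h_k<j\},\qquad 1\le j\le n.
\]
\end{definition}

\begin{definition}[The ideals $I_h$, $\IAD$, and $J_h$]
For a Hessenberg function $h$, define the following ideals of $R$:
\begin{align*}
I_h&=\langle\, e_{h_i-r}(1,\ldots,h_i) : 1\le i\le n,\ 0\le r\le i-1\,\rangle,\\
\IAD&=\langle\, e_{h_i-i+1}(1,\ldots,h_i) : 1\le i\le n\,\rangle,\\
J_h&=\langle\, \tilde e_{\beta_j}(j,\ldots,n) : 1\le j\le n\,\rangle.
\end{align*}
The \emph{antidiagonal ideal} $\IAD$ keeps only the generators of $I_h$ with
$r=i-1$, so $\IAD\subseteq I_h$.
\end{definition}

\subsection{The word of a Hessenberg function}
The next definition writes out the Dyck path of $h$, with a linear factor for each
up step and $z^{-1}$ for each down step.

\begin{definition}[The word of $h$]\label{def:word}
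List the factors $z-x_1,\ldots,z-x_n$ in order. For each $k$, insert one copy of
$z^{-1}$ immediately after $z-x_{h_k}$. The resulting sequence
$w_1,\ldots,w_{2n}$ is the \emph{word of $h$}.
\end{definition}

Thus the linear factors to the left of the $i^{th}$ copy of $z^{-1}$ are
$z-x_1,\ldots,z-x_{h_i}$, and the number of copies of $z^{-1}$ to the right of
$z-x_j$ is $\#\{k:h_k\ge j\}=n-j+\beta_j$.

\begin{example}\label{ex:word}
If $h=(2,3,3)$ then $\beta_1=1$ and $\beta_2=\beta_3=2$. The word of $h$ is
\[
z-x_1,\quad z-x_2,\quad z^{-1},\quad z-x_3,\quad z^{-1},\quad z^{-1}.
\]
\end{example}

\section{Dividing by linear factors}\label{sec:division}

This section contains our only lemma. For a commutative ring $A$, let
$A((z^{-1}))$ be the ring of formal series $\sum_m a_mz^m$ with $a_m\in A$ and
$a_m=0$ for all large $m$. It contains the polynomial ring $A[z]$, and for each
$a\in A$ the element $z-a$ has the inverse $z^{-1}+az^{-2}+a^2z^{-3}+\cdots$. The
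\emph{residue} $\res F$ of a series $F$ is its coefficient of $z^{-1}$.

\begin{lemma}\label{lem:division}
Form a finite sequence in $A((z^{-1}))$ by starting with $1$ and, at each step,
multiplying or dividing by some $z-a$ with $a\in A$. Then all terms of the
sequence are polynomials if and only if the result of each division has residue
zero.
\end{lemma}

\begin{proof}
Polynomials have residue zero. For the converse, we check that each step takes a
polynomial $P$ to a polynomial. This is clear for a multiplication. For a
division, write $P=(z-a)Q+c$ with $Q\in A[z]$ and $c\in A$. Then
$P/(z-a)=Q+c/(z-a)$ has residue $c$. Hence $c=0$ and $P/(z-a)=Q$.
\end{proof}

\section{Equality of the ideals}\label{sec:equality}

We now apply Lemma~\ref{lem:division} to the word of $h$, once from each end. We
then record some consequences.

\subsection{Proving \texorpdfstring{$I_h=J_h$}{I=J}}

\begin{theorem}[Mbirika--Tymoczko]\label{thm:main}
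For every Hessenberg function $h$, we have $I_h=\IAD=J_h$.
\end{theorem}

\begin{proof}
It suffices to show that an ideal $K$ of $R$ containing one of the three ideals
contains the other two. Let $A=R/K$. Using the word of $h$, define elements of
$A((z^{-1}))$ by
\[
F_s=w_1\cdots w_s\qquad\text{and}\qquad G_s=(w_{s+1}\cdots w_{2n})^{-1},
\qquad 0\le s\le 2n.
\]

\medskip\noindent\textbf{Step 1:}
\emph{$I_h\subseteq K$ $\iff$ $\IAD\subseteq K$ $\iff$ every $F_s$ is a
polynomial.}

In the sequence $1=F_0,F_1,\ldots,F_{2n}$, the divisions occur at the copies of
$z^{-1}$. The $i^{th}$ of them produces
\begin{equation}\label{eq:left}
\frac{(z-x_1)\cdots(z-x_{h_i})}{z^i}
=\sum_{d=0}^{h_i}(-1)^d\,e_d(1,\ldots,h_i)\,z^{h_i-i-d}.
\end{equation}
Its residue is $\pm e_{h_i-i+1}(1,\ldots,h_i)$, so Lemma~\ref{lem:division} gives
the second equivalence. The coefficients of its negative powers of $z$ are
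$\pm e_{h_i-r}(1,\ldots,h_i)$ for $0\le r\le i-1$. So if every $F_s$ is a
polynomial then $I_h\subseteq K$, which in turn implies $\IAD\subseteq K$.

\medskip\noindent\textbf{Step 2:}
\emph{$J_h\subseteq K$ $\iff$ every $G_s$ is a polynomial.}

In the sequence $1=G_{2n},G_{2n-1},\ldots,G_0$, each step multiplies by $z$ or
divides by some $z-x_j$. The division by $z-x_j$ produces
\begin{equation}\label{eq:right}
\frac{z^{\,n-j+\beta_j}}{(z-x_j)\cdots(z-x_n)}
=\sum_{d\ge0}\tilde e_d(j,\ldots,n)\,z^{\beta_j-1-d}.
\end{equation}
Its residue is $\tilde e_{\beta_j}(j,\ldots,n)$, so Lemma~\ref{lem:division} gives
the equivalence.

\medskip\noindent\textbf{Step 3:}
\emph{Every $F_s$ is a polynomial $\iff$ every $G_s$ is a polynomial.}

The series $F_{2n}=\prod_{k=1}^n(1-x_kz^{-1})$ and its inverse $G_0$ both have the
form $1+(\text{negative powers of }z)$. If either is a polynomial, then both equal
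$1$, and so $F_s=F_{2n}G_s=G_s$ for all $s$.
\end{proof}

\begin{example}
Take the word in Example~\ref{ex:word}. From the left, the three divisions have
residues
\[
x_1x_2,\qquad x_1x_2+x_1x_3+x_2x_3,\qquad -(x_1+x_2+x_3),
\]
which generate $I_h$. From the right, they have residues
\[
x_3^2,\qquad x_2^2+x_2x_3+x_3^2,\qquad x_1+x_2+x_3,
\]
which generate $J_h$. Modulo either list, both computations pass through the
polynomials
\[
1,\quad z-x_1,\quad z^2+x_3z,\quad z+x_3,\quad z^2,\quad z,\quad 1.
\]
\end{example}

\subsection{Consequences}
The following properties are proven in~\cite[Sections 4 and 5]{MT}; see
also~\cite[Section 2]{DMR}. We include the short arguments for completeness.

\begin{corollary}\label{cor:consequences}
Let $h$ and $h'$ be Hessenberg functions.
\begin{enumerate}
\item If $h_i\ge h'_i$ for all $i$, then $I_h\subseteq I_{h'}$ and
$J_h\subseteq J_{h'}$.
\item The monomials $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ with
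$0\le\alpha_j<\beta_j$ form a $\mathbb{Z}$-basis of $R/I_h$. The functions
$\tilde e_{\beta_j}(j,\ldots,n)$ form a Gr\"obner basis of $I_h$ for the
lexicographic order with $x_1>\cdots>x_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Equation~\eqref{eq:left}, the ideal $I_h$ vanishes in a quotient of $R$ exactly
when $z^i$ divides $(z-x_1)\cdots(z-x_{h_i})$ over that quotient for all $i$. This
condition persists when the $h_i$ increase. With Theorem~\ref{thm:main}, this
proves Part~(1).

The function $\tilde e_{\beta_j}(j,\ldots,n)$ is monic of degree $\beta_j$ in
$x_j$, with coefficients in $\mathbb{Z}[x_{j+1},\ldots,x_n]$. So $R/I_h=R/J_h$
arises from $\mathbb{Z}$ by adjoining $x_n,\ldots,x_1$ in turn, each subject to one
monic equation. This gives the stated basis. It consists of the monomials
divisible by none of the leading terms $x_j^{\beta_j}$, and their linear
independence modulo $I_h$ is the Gr\"obner property.
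\end{proof}

\begin{remark}
Lemma~\ref{lem:division} allows any linear factors, so we may replace the
$i^{th}$ copy of $z^{-1}$ in the word by $(z-y_i)^{-1}$ for a new variable $y_i$.
The same three steps then show that the two lists
\[
\res\frac{\prod_{k\le h_i}(z-x_k)}{\prod_{k\le i}(z-y_k)}\quad(1\le i\le n)
\qquad\text{and}\qquad
\res\frac{\prod_{k:\,h_k\ge j}(z-y_k)}{\prod_{k\ge j}(z-x_k)}\quad(1\le j\le n)
\]
generate the same ideal of $R[y_1,\ldots,y_n]$. Setting every $y_i$ to zero
recovers $\IAD=J_h$.
\end{remark}

\section{Open questions}\label{sec:questions}

We end with two questions suggested by the proof.

Mbirika and Tymoczko asked for the matrices that express the generators of each
ideal in terms of those of the other~\cite[Section 7]{MT}. Our argument works in a
quotient ring and does not display them.

\begin{question}
Does keeping track of the remainders in Lemma~\ref{lem:division} lead to closed
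formulas for such matrices?
\end{question}

The Tanisaki ideal of a partition also expresses that powers of $z$ divide
products of the factors $z-x_k$. However, these products run over all subsets of
the variables rather than over one chain of subsets.

\begin{question}
Can the method of this paper be applied to several words at once, so as to give
small generating sets for arbitrary Tanisaki ideals?
\end{question}

\end{document}
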